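\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Principal parts and the integral Hodge decomposition on the $p$-adic upper half plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}

\newcommand{\XX}{{\mathfrak X}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Pl}{{\mathbb P}^1}
\newcommand{\KK}{\widehat{K}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Grosse-Kl\"onne's integral Hodge decomposition for the reduced de Rham complex on the formal model of the Drinfel'd upper half plane. The same argument yields his description of integral automorphic forms by harmonic cochains, his vanishing and flatness theorem, and the degeneration of the reduced Hodge spectral sequence for uniformized curves. The point is that, written in terms of principal parts, a \v{C}ech differential is an evident isomorphism plus a map divisible by the uniformizer.
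\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $X$ be the Drinfel'd upper half plane over a local field $K$ with prime element $\pi$, and let $\XX$ be its semistable formal model, taken over the integers of $K(\sqrt{\pi})$. Extending work of Teitelbaum \cite{T2} in even weight, Grosse-Kl\"onne \cite{GK} found for every $m\in\ZZ$ a ${\rm GL}_2(K)$-equivariant coherent lattice $\OO(m)$ on $\XX$ in the automorphic line bundle of weight $m$. He determined which of its cohomology groups vanish, and for $k\ge0$ he identified $H^0(\XX,\OO(k+2))$ with a module of integral harmonic cochains. If ${\rm char}(K)=0$, he proved that the complex
$$\RR^\bullet=[\OO(-k)\xrightarrow{(d/dz)^{k+1}}\OO(k+2)]$$
has a Hodge decomposition
$$H^1(\XX,\RR^\bullet)\cong H^1(\XX,\OO(-k))\oplus H^0(\XX,\OO(k+2)).\leqno(*)$$
For the curves $\Gamma\backslash X$ he deduced the Hodge decomposition of de Shalit \cite{dS} and the degeneration conjectured by Schneider \cite{S}. Our purpose is to give a simpler proof of these results, in the same generality. They are Theorems 2.1, 4.2, 5.1, 5.3 and Corollary 5.2 of \cite{GK}, and appear below as Theorems \ref{harm}, \ref{coho}, \ref{hodge} and \ref{curves}.

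In \cite{GK} the lattice is glued from local generators, and its reduction is described on the components of the special fibre, differently for even and for odd weight. The three results on $\XX$ are then proved by three separate computations in characteristic $p$, each of which is lifted afterwards. Reduction to the components is also the method of the later papers \cite{GK2}, \cite{GK3} and \cite{J}. The analytic approach to harmonic cochains \cite{T1}, \cite{T2} relies on $p$-adic integration.

Here a single statement, Theorem \ref{key}, replaces these computations. Consider functions of weight $m$ on the affinoid attached to a vertex or an edge of the Bruhat--Tits tree. If $m\le0$, take them modulo polynomials of degree at most $-m$; if $m\ge2$, require their residues against polynomials of degree at most $m-2$ to vanish. Such a function is uniquely a sum of principal parts, and the norm of a principal part drops whenever one crosses an edge leading away from its poles. Hence the \v{C}ech differential on these functions is inverted by a geometric series. In weight $-k$ this gives $(*)$, and in weight $k+2$ it gives the description by harmonic cochains. The argument does not distinguish between even and odd weights. It needs no description of the reduction of $\OO(m)$, no limits of cohomology groups, no dimension count and no integration theory.

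Several ingredients are borrowed. The decomposition into principal parts is the classical Mittag-Leffler theorem of Krasner. The gain obtained by discarding the first terms of a Taylor series is familiar from the work of Amice--V\'elu \cite{AV} and Vishik \cite{V}, and from Stevens' control theorem \cite{PS}. From \cite{GK} we take the subsheaf of polynomials, its flasque resolution, and the formal passage from Theorem \ref{acyc} to the Hodge decompositions. The norms by which we define $\OO(m)$ are implicit in section 1 of that paper. We do not revisit its section 3 on modular representations; for the monodromy operator see section \ref{compl}.

\medskip
{\it Notations:} $K$ is a non-archimedean locally compact field, of any characteristic until section \ref{derham}, and $\OO_K/(\pi)={\mathbb F}$ has $q$ elements. We fix $\varpi$ with $\varpi^2=\pi$ and put $\KK=K(\varpi)$, $\Lambda=\OO_{\KK}$. Analytic functions have coefficients in $\KK$, and $sp:X\otimes_K\KK\to\XX$ is the specialization map. On $G={\rm GL}_2(K)$ we use the characters $\chi(\gamma)=\varpi^{{\rm ord}_\pi\det\gamma}$ and $\varepsilon=\det\cdot\chi^{-2}$; the values of $\varepsilon$ are units. $P_j\subset\KK[z]$ is the space of polynomials of degree at most $j$, so that $P_j=0$ for $j<0$.

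\section{Lattices defined by norms}

We recall the standard geometry of $\XX$ (see \cite{T2}, or \cite{J} section 1). The vertices of the tree are the balls $v=a+\pi^n\OO_K$ in $K$; we put $r_v=|\pi|^n$. Two balls are adjacent if one is a maximal proper sub-ball of the other, and $*(v)$ is the set of the $q+1$ neighbours of $v$. Let $v_n=\pi^n\OO_K$ and $e_0=\{v_0,v_1\}$. Every path $(u,v,w)$ with $u\ne w$ is a $G$-translate of $(v_{-1},v_0,v_1)$.

The special fibre of $\XX$ is reduced. It has a component $Z_v\cong\Pl_{\mathbb F}$ for each vertex $v$ and a node $Z_v\cap Z_w$ for each edge $e=\{v,w\}$. Let $U_v$ be $Z_v$ without its nodes, and let $U_e=U_v\cup U_w\cup(Z_v\cap Z_w)$. These are affine open subsets of $\XX$; with $x=z$ and $y=\pi/z$,
\begin{equation}\label{chart}
U_{e_0}=\Spf\ \Lambda\langle x,y,(1-x^{q-1})^{-1},(1-y^{q-1})^{-1}\rangle/(xy-\pi).
\end{equation}
The letter $\sigma$ stands for a vertex or an edge. The affinoid $X_\sigma=sp^{-1}(U_\sigma)$ is the complement in $\Pl$ of disjoint open discs, its {\it holes}. Those of $X_v$ are indexed by $u\in*(v)$:
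$$H(v,u)=\begin{cases}\{|z-b|<r_v\}&\mbox{if }b\in u\subset v,\\ \{|z-a|>r_v\}\cup\{\infty\}&\mbox{if }a\in v\subset u.\end{cases}$$
Those of $X_{\{v,w\}}$ are the $H(v,u)$ with $u\ne w$ and the $H(w,u)$ with $u\ne v$.

For $m\in\ZZ$, the action of weight $m$ of $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ is
$$f|_\gamma=\chi(\gamma)^m(a+cz)^{-m}\,f\circ g,\qquad g(z)=\gamma^{-1}z=\frac{b+dz}{a+cz}.$$
If $U\subset\XX$ is open and meets $Z_v$, and $f$ is analytic on $sp^{-1}(U)$, let $|f|_v$ be the supremum of $|f|$ on $sp^{-1}(U\cap U_v)$. This is the Gauss norm at $v$: it is multiplicative and does not change when $U$ shrinks. Define
$$\|f\|_v=r_v^{m/2}|f|_v,$$
$$\OO(m)(U)=\{f\mbox{ analytic on }sp^{-1}(U);\ \|f\|_v\le1\mbox{ whenever }Z_v\mbox{ meets }U\}.$$
The weight used in $\|.\|_v$ will be clear from the context.

\begin{pro}\label{lattice} $\OO(m)$ is a $G$-equivariant coherent lattice in the automorphic line bundle of weight $m$. It is the sheaf $\OO_{\widehat{\XX}}(m)$ of \cite{GK}.
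\end{pro}

{\sc Proof:} We have $|\chi(\gamma)/(a+cz)|_v^2=|g'|_v=r_{g(v)}/r_v$. By the chain rule it suffices to check the second equality for affine $g$, where it is obvious, and for $g=1/z$, where $r_{g(v)}=r_v/|z|_v^2$. Thus $\|f|_\gamma\|_v=\|f\|_{g(v)}$, which is the equivariance. Since the special fibre is reduced, $\OO(0)=\OO_\XX$. On $U_{e_0}$ the definition shows that $\OO(-1)$ is the ideal $(\varpi,z)$ of $Z_{v_1}$ and that $\OO(m+2)=z^{-1}\OO(m)$. So on $U_{e_0}$ we get a coherent lattice with the generators listed in \cite{GK} section 1, and the translates of $U_{e_0}$ cover $\XX$.\hfill$\Box$

\medskip
Given abelian groups $F(\sigma)$ with restriction maps $F(e)\to F(v)$ for $v\in e$, define
$$D:\prod_eF(e)\longrightarrow\prod_vF(v)^{*(v)}/F(v),\qquad D(f)_v=(f_{\{v,w\}}|_v)_{w\in*(v)},$$
where $F(v)$ is embedded diagonally.

\begin{lem}\label{cech} Let $\FF$ be an abelian sheaf on $\XX$ with $H^i(U_\sigma,\FF)=0$ for all $\sigma$ and all $i>0$, for instance a coherent sheaf. Then $H^*(\XX,\FF)$ is the cohomology of the two term complex $D$ formed with $F(\sigma)=\FF(U_\sigma)$.
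\end{lem}

{\sc Proof:} Let $I_v$ be the kernel of the sum map $\ZZ^{*(v)}\to\ZZ$, and let $\ZZ_U$ be the constant sheaf on $U$ extended by zero. A node lies in one $U_e$ and in no $U_v$; a point of $U_v$ lies in $U_e$ precisely if $v\in e$. Hence
$$0\longrightarrow\bigoplus_vI_v\otimes\ZZ_{U_v}\longrightarrow\bigoplus_e\ZZ_{U_e}\longrightarrow\ZZ_\XX\longrightarrow0$$
is exact. Apply $\Ext^*(.,\FF)$ and use $\Ext^i(\ZZ_U,\FF)=H^i(U,\FF)$.\hfill$\Box$

\section{Principal parts}\label{parts}

Call a hole {\it finite} if it does not contain $\infty$. The Mittag-Leffler theorem (\cite{FP} Proposition 2.2.6) says that an analytic function $f$ on $X_\sigma$ is uniquely a sum $\sum_Hf_H$ over the holes of $X_\sigma$, where $f_H$ is analytic on the closed disc $\Pl-H$ and, for finite $H$, vanishes at $\infty$; moreover $\sup|f|=\max_H\sup|f_H|$. (For our affinoids this is the partial fraction decomposition modulo $\varpi$, lifted to the ring in (\ref{chart}) and to its completed localization at $x$.) In particular, for $v=a+\pi^n\OO_K$ and $t=(z-a)/\pi^n$, the functions
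\begin{equation}\label{basis}
t^j\quad(j\ge0),\qquad(t-\beta)^{-j}\quad(j\ge1),
\end{equation}
with $\beta\in\OO_K$ running through representatives of ${\mathbb F}$, are an orthonormal basis for $|.|_v$ of the functions on $X_v$.

For a finite hole $H$ with centre $b$ let $\res_H(f\,dz)$ be the coefficient of $(z-b)^{-1}$ in $f_H$. For the remaining hole define it by $\sum_H\res_H=0$. Then $\res_H$ is continuous, and on the dense subspace of rational functions it is the sum of the usual residues at the points of $H$. Consequently it is compatible with $G$ and with restriction from $X_e$ to $X_v$. For the same reason $\res_{H(v,w)}=-\res_{H(w,v)}$ on forms defined on $X_{\{v,w\}}$, as each point outside $X_{\{v,w\}}$ lies in exactly one of these two discs.

Fix $m\in\ZZ$. Let $A(H)$ be the space of meromorphic functions on $\Pl-H$ which are analytic away from $\infty$ and, if $H$ is finite, are $O(z^{-m})$ at $\infty$. These are the sections over $\Pl-H$ of the line bundle $\OO_{\Pl}(-m\cdot\infty)$, whose space of global sections is $P_{-m}$. The action of weight $m$ is an action on this bundle, so it permutes the $A(H)$. Let
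$$N(\sigma)=\{f\mbox{ analytic on }X_\sigma;\ \res_H(fp\,dz)=0\mbox{ for all holes }H,\mbox{ all }p\in P_{m-2}\}.$$
If $H$ is finite with centre $b$, then $A(H)$ is the direct sum of $P_{-m}$ and the space of convergent series $\sum_{j\ge\max(1,m)}\alpha_j(z-b)^{-j}$. The residue condition at $H$ says exactly that $f_H$ is such a series, and the condition at the infinite hole follows from the others. Therefore
\begin{equation}\label{ml}
N(\sigma)/P_{-m}=\bigoplus_{H\ {\rm hole\ of}\ X_\sigma}A(H)/P_{-m}.
\end{equation}
We need the integral version of (\ref{ml}). Put
\begin{align*}
M(\sigma)&=\mbox{image of }N(\sigma)\cap\OO(m)(U_\sigma)\mbox{ in }N(\sigma)/P_{-m},\\
T(v,u)&=\mbox{image of }\{f\in A(H(v,u));\ \|f\|_v\le1\}\mbox{ in }A(H(v,u))/P_{-m}.
\end{align*}
Since the residues at the holes of $X_v$ add up to zero, restriction maps $M(e)$ to $M(v)$ for $v\in e$.

\begin{lem}\label{local} Let $e=\{v,w\}$ be an edge.\\
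(a) $M(v)=\bigoplus_{u\in*(v)}T(v,u)$, and $M(v)$ is $\varpi$-adically complete and separated.\\
(b) For $u\in*(v)-\{w\}$, restriction maps $T(v,u)$ into $M(e)$ and into $\varpi M(w)$.\\
(c) $M(e)=S_v\oplus S_w$, where $S_v=\bigoplus_{u\ne w}T(v,u)$ and $S_w=\bigoplus_{u\ne v}T(w,u)$.
\end{lem}

{\sc Proof:} (a) Multiplied by $\varpi^{-nm}$, the basis (\ref{basis}) is orthonormal for $\|.\|_v$. Each of $N(v)$, $A(H(v,u))$ and $P_{-m}$ is the closed span of a part of this basis. So for $\sigma=v$ the sum (\ref{ml}) is an orthogonal sum of Banach spaces, and we pass to unit balls.

(b) We may assume $(u,v,w)=(v_{-1},v_0,v_1)$. Then $\Pl-H(v,u)$ is the closed unit disc, and a class in $T(v,u)$ is represented by a convergent series $f=\sum\alpha_jz^j$ with $\alpha_j\in\Lambda$ and $j\ge\max(0,1-m)$. For these $j$,
$$\|z^j\|_w=|\varpi|^{2j+m}\qquad\mbox{and}\qquad2j+m\ge\max(m,2-m)\ge1.$$
Thus $\|f\|_v\le1$ and $\|f\|_w\le|\varpi|$.

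(c) By (\ref{ml}) and (b) we have $S_v\oplus S_w\subset M(e)$, and the quotient is a torsion module. To see that it is torsion free, let $f\in M(e)$ and $\varpi f=f_v+f_w$ with $f_v\in S_v$, $f_w\in S_w$. On $X_v$ we get $f_v=\varpi f-f_w\in\varpi M(v)$ by (b). By (a), $S_v$ is a direct summand of $M(v)$, so $f_v\in\varpi S_v$. Likewise $f_w\in\varpi S_w$.\hfill$\Box$

\begin{satz}\label{key} For every $m\in\ZZ$ the map $D:\prod_eM(e)\to\prod_vM(v)^{*(v)}/M(v)$ is bijective.
\end{satz}

{\sc Proof:} By \ref{local} (a) and (c) we may write $D$ as a map
$$\prod_{(v,u)}T(v,u)^{*(v)-\{u\}}\longrightarrow\prod_{(v,u)}T(v,u)^{*(v)}/T(v,u),$$
where $(v,u)$ runs through the ordered pairs of adjacent vertices. On the left, the copy of $T(v,u)$ with index $w$ is the one in $M(\{v,w\})$. The map $D$ restricts this copy both to $v$ and to $w$; accordingly $D=D_0+D_1$. The map $D_0$ preserves the index $(v,u)$, and in each factor it completes a tuple by the entry $0$ at $u$ and passes to the quotient by the diagonal. It is therefore bijective. By \ref{local} (b), all values of $D_1$ are divisible by $\varpi$. As the target is complete and separated, $DD_0^{-1}=1+D_1D_0^{-1}$ has the inverse $\sum_{i\ge0}(-D_1D_0^{-1})^i$.\hfill$\Box$

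\section{Harmonic cochains}

Let $k\ge0$. We give $P_k$ the action and the norms of weight $-k$ and put
$$L_v=\{p\in P_k;\ \|p\|_v\le1\},\qquad L_v^\vee=\{\lambda\in\Hom_{\KK}(P_k,\KK);\ \lambda(L_v)\subset\Lambda\}.$$
Let $Z^1_{har}(k+2)$ be the module of functions $c$ on ordered pairs of adjacent vertices such that
$$c(v,w)\in L_v^\vee,\qquad c(w,v)=-c(v,w),\qquad\sum_{w\in*(v)}c(v,w)=0.$$
Thus $c(v,w)\in L_v^\vee\cap L_w^\vee$. The group $G$ acts by $(\gamma c)(\gamma v,\gamma w)(p|_\gamma)=\varepsilon(\gamma)^{-1}c(v,w)(p)$. One recovers the module of \cite{GK} section 4 by writing $X^jY^{k-j}$ for $z^j$ and orienting each edge from its even to its odd vertex.

For $f\in\OO(k+2)(U_v)$, $w\in*(v)$ and $p\in P_k$ let
$$\Res(f)(v,w)(p)=\res_{H(v,w)}(fp\,dz).$$
Expanding $fp$ in the basis (\ref{basis}) gives
\begin{equation}\label{bound}
|\Res(f)(v,w)(p)|\le r_v|fp|_v=\|f\|_v\|p\|_v.
\end{equation}
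So $\Res$ maps global sections to $Z^1_{har}(k+2)$. It is equivariant because $f|_\gamma\,p|_\gamma\,dz=\varepsilon(\gamma)^{-1}g^*(fp\,dz)$.

\begin{satz}\label{harm} $\Res:H^0(\XX,\OO(k+2))\to Z^1_{har}(k+2)$ is an isomorphism.
\end{satz}

{\sc Proof:} Let $c\in Z^1_{har}(k+2)$.

(i) We first find, for each edge $e=\{v,w\}$, an $f_e\in\OO(k+2)(U_e)$ with $\Res(f_e)(v,.)=c(v,.)$ and $\Res(f_e)(w,.)=c(w,.)$. For a linear form $\lambda$ on $P_k$ and $b\in K$ let
$$\varphi_{\lambda,b}=\sum_{j=0}^k\lambda((z-b)^j)\,(z-b)^{-j-1}.$$
For $p\in P_k$ the form $\varphi_{\lambda,b}\,p\,dz$ is regular outside $\{b,\infty\}$ and has residue $\lambda(p)$ at $b$. If $u$ is a ball containing $b$ and $\lambda\in L_u^\vee$, then $|\lambda((z-b)^j)|\le r_u^{j-k/2}$, whence $\|\varphi_{\lambda,b}\|_u\le1$.

We may assume $v=v_0$, $w=v_1$. Call a hole of $X_e$ {\it lateral} if it contains neither $0$ nor $\infty$. Start with $\varphi_{c(v,w),0}\in\OO(k+2)(U_e)$. It has the required residue at $(v,w)$ and none at the lateral holes. For each lateral hole $H(v,u)$ choose $b\in u$ and add $\varphi_{c(v,u),b}$. This function is integral also at $w$, since its coefficients lie in $\Lambda$ and $|z-b|_w=1$. It creates the required residue at $H(v,u)$ and changes neither the residue at $(v,w)$ nor those at the other lateral holes. The involution $z\mapsto\pi/z$ exchanges $v$ with $w$ and $0$ with $\infty$, so the lateral holes $H(w,u)$ can be treated in the same way. The residues at the two remaining holes are then correct, because both $c$ and the residues add up to zero at $v$ and at $w$.

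(ii) Apply section \ref{parts} with $m=k+2$. Here $P_{-m}=0$, and $M(\sigma)$ is the module of sections in $\OO(k+2)(U_\sigma)$ with vanishing residues. The families $(f_e)_e$ as in (i) thus form a coset of $\prod_eM(e)$. Two members of such a family which are defined on $U_v$ differ there by an element of $M(v)$, so $D$ maps this coset into $\prod_vM(v)^{*(v)}/M(v)$. By \ref{key} exactly one family in the coset is killed by $D$. In other words, exactly one global section has residue $c$.\hfill$\Box$

\medskip
For even $k$ the theorem is due to Teitelbaum \cite{T2}. The functions $\varphi_{\lambda,b}$ are the terms of the Riemann sums for his Poisson integral \cite{T1}.

\section{Cohomology}

For $k\ge-1$ let $\PP\subset\OO(-k)$ be the subsheaf of sections which locally belong to $P_k$; it is zero for $k=-1$. Its stalk is $L_v$ at the points of $U_v$ and $L_v\cap L_w$ at the node $Z_v\cap Z_w$. After orienting the edges we get an exact sequence
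\begin{equation}\label{flasque}
0\longrightarrow\PP\longrightarrow\prod_v(L_v)_{Z_v}\longrightarrow\prod_{\{v,w\}}(L_v+L_w)_{Z_v\cap Z_w}\longrightarrow0.
\end{equation}
The factors are constant sheaves on irreducible closed subsets, hence flasque. So $H^*(\XX,\PP)$ is the cohomology of
$$\delta:\prod_vL_v\longrightarrow\prod_{\{v,w\}}(L_v+L_w),\qquad(p_v)\mapsto(p_v-p_w).$$

\begin{satz}\label{acyc} For $k\ge-1$ all cohomology groups of $\BB=\OO(-k)/\PP$ vanish. Equivalently, $H^*(\XX,\PP)\to H^*(\XX,\OO(-k))$ is an isomorphism.
\end{satz}

{\sc Proof:} The sequence (\ref{flasque}) remains exact on sections over $U_\sigma$, so $\PP$ has no higher cohomology on $U_\sigma$. Nor has the coherent sheaf $\OO(-k)$. Hence \ref{cech} applies to $\BB$, and $\BB(U_\sigma)=\OO(-k)(U_\sigma)/\PP(U_\sigma)$. This is $M(\sigma)$ for $m=-k$, the residue condition being empty. Conclude by \ref{key}.\hfill$\Box$

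\begin{satz}\label{coho} Let $m\in\ZZ$.\\
(a) $H^*(\XX,\OO(m))$ is $\Lambda$-flat, and $H^*(\XX,\OO(m)/\varpi)=H^*(\XX,\OO(m))/\varpi$.\\
(b) $H^0(\XX,\OO(m))=0$ if $m\le-1$ or $m=1$.\\
(c) $H^1(\XX,\OO(m))=0$ if $m\ge0$.
\end{satz}

{\sc Proof:} By \ref{cech} there is no cohomology in degrees above $1$, and $H^0$ is torsion free. For (a) it therefore suffices to show that $H^1$ is torsion free; base change then follows from the long exact sequence for multiplication by $\varpi$.

(i) By \ref{acyc}, $\OO(1)$ has no cohomology, and $\OO(0)$ has the cohomology of the tree with coefficients in $\Lambda$. This settles $m=0$ and $m=1$.

(ii) Let $m=-k<0$. By \ref{acyc} it is enough to show that $\delta$ is injective modulo $\varpi$, for then it is injective with torsion free cokernel. We have
\begin{equation}\label{LL}
L_{v_n}=\bigoplus_{j=0}^k\Lambda\,\varpi^{n(k-2j)}z^j.
\end{equation}
View $L_v/\varpi$ as the space of sections of a line bundle of degree $k$ on $Z_v$. If $p\in L_v$ lies in $L_w+\varpi L_v$, its reduction vanishes to order at least $k/2$ at $Z_v\cap Z_w$: for $(v,w)=(v_0,v_1)$ read this off from (\ref{LL}), and use equivariance in general. So if $\delta((p_v))$ is divisible by $\varpi$, the reduction of each $p_v$ has at least $(q+1)k/2>k$ zeros and must vanish.

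(iii) Working outwards from one vertex, choose $c\in Z^1_{har}(2)$ such that at every $v$ the values $c(v,w)$ are $1,-1,0,\ldots,0$ in some order. By \ref{harm} we have $c=\Res(\eta)$ with $\eta\in H^0(\XX,\OO(2))$, and (\ref{bound}) forces $\|\eta\|_v=1$ for all $v$. Multiplication by $\eta$ is thus an injection $\OO(m)\to\OO(m+2)$ which is bijective at all but finitely many closed points of each $Z_v$. Its cokernel has discrete closed support, so $H^1(\XX,\OO(m))\to H^1(\XX,\OO(m+2))$ is onto. Now (c) follows from (i) by induction.\hfill$\Box$

\section{The Hodge decomposition}\label{derham}

From now on ${\rm char}(K)=0$ and $k\ge0$. Let $\partial=d/dz$. For $t$ as in (\ref{basis}) the derivation $d/dt$ preserves the structure sheaf of $U_v$, so $|\partial f|_v\le r_v^{-1}|f|_v$. Hence $\partial^{k+1}$ maps $\OO(-k)$ to $\OO(k+2)$, and we obtain the complex
$$\RR^\bullet=[\OO(-k)\xrightarrow{\partial^{k+1}}\OO(k+2)]$$
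in degrees $0$ and $1$. By Bol's identity $\partial^{k+1}(f|_\gamma)=\varepsilon(\gamma)^{k+1}(\partial^{k+1}f)|_\gamma$ it is ${\rm SL}_2(K)$-equivariant, and it is $G$-equivariant once $\RR^1$ is twisted by $\varepsilon^{k+1}$.

\begin{satz}\label{hodge} (a) The maps $\HH^0(\RR^\bullet)\to\RR^0$ and $\RR^1\to\HH^1(\RR^\bullet)$ induce isomorphisms $H^j(\XX,\HH^i(\RR^\bullet))\cong H^j(\XX,\RR^i)$ for all $i,j$.\\
(b) There are canonical equivariant isomorphisms
$$H^j(\XX,\RR^\bullet)\cong H^j(\XX,\OO(-k))\oplus H^{j-1}(\XX,\OO(k+2)).$$
In particular $(*)$ holds, and for $k>0$ we have $H^j(\XX,\RR^\bullet)=0$ if $j\ne1$.
\end{satz}

{\sc Proof:} For connected $U$ the smooth curve $sp^{-1}(U)$ is geometrically connected, so the functions on it killed by $\partial^{k+1}$ are the elements of $P_k$. Thus the differential of $\RR^\bullet$ has kernel $\PP$ and image isomorphic to $\BB$, and (a) follows from \ref{acyc}. The quotient of $\RR^\bullet$ by its subcomplex $[\PP\stackrel{0}{\to}\OO(k+2)]$ is $\BB$, placed in degree $0$. So \ref{acyc} also gives
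$$H^j(\XX,\RR^\bullet)=H^j(\XX,\PP)\oplus H^{j-1}(\XX,\OO(k+2))$$
and identifies the first summand with $H^j(\XX,\OO(-k))$. The last assertion follows from \ref{coho}.\hfill$\Box$

\medskip
Let $\Gamma\subset{\rm SL}_2(K)$ be discrete, cocompact and torsion free. Then $X_\Gamma=\Gamma\backslash X$ is a smooth projective curve over $K$. A superscript $\Gamma$ denotes the descent of an equivariant sheaf to the quotient. The complex $\RR_X^\bullet=[\OO_X(-k)\to\OO_X(k+2)]$ on $X$, with differential $\partial^{k+1}$, is equivariantly quasi-isomorphic to $\Omega_X^\bullet\otimes_K\Sym^k_K({\rm St})$ by \cite{SS} p.~97. We use this only to name its cohomology on $X_\Gamma$.

\begin{satz}\label{curves} (a) The spectral sequence
$$E_1^{r,s}=H^s(X_\Gamma,(\RR^r_X)^\Gamma)\Longrightarrow H^{r+s}_{dR}(X_\Gamma,\Sym^k_K({\rm St}))$$
degenerates at $E_1$.\\
(b) There is a natural decomposition
$$H^1_{dR}(X_\Gamma,\Sym^k_K({\rm St}))=H^1(\Gamma,\Sym^k_K({\rm St}))\oplus H^0(X_\Gamma,\OO_X(k+2)^\Gamma).$$
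(c) If $k>0$ and $\Gamma$ is free of rank $g$, then $H^1(X_\Gamma,\OO_X(-k)^\Gamma)$ and $H^0(X_\Gamma,\OO_X(k+2)^\Gamma)$ both have dimension $(g-1)(k+1)$.
\end{satz}

{\sc Proof:} $\Gamma$ acts freely on the vertices and preserves their parity, so the $\Gamma$-translates of any $U_\sigma$ or $Z_v$ are disjoint. The proof of \ref{cech} therefore applies on $\XX_\Gamma=\Gamma\backslash\XX$ and shows that $H^*(\XX_\Gamma,\BB^\Gamma)$ is computed by the $\Gamma$-invariants of $D$. It vanishes because $D$ is bijective. As $\XX_\Gamma$ is noetherian, this remains true after tensoring $\BB^\Gamma$ with $\KK$.

The sheaf $\PP\otimes\KK$ is constant with value $P_k=\Sym^k_{\KK}({\rm St})$. By (\ref{flasque}) the cohomology of its descent is computed by the $\Gamma$-invariant cochains of the tree with values in $P_k$, so it is $H^*(\Gamma,P_k)$. Coherent cohomology of the generic fibre can be computed on $\XX_\Gamma$ after applying $sp_*$. The argument of \ref{hodge} now gives (b), together with
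\begin{equation}\label{gam}
H^s(\Gamma,\Sym^k_K({\rm St}))\cong H^s(X_\Gamma,\OO_X(-k)^\Gamma),
\end{equation}
after extension of scalars to $\KK$. The maps come from the inclusion of the constant sheaf of polynomials, which is defined over $K$, so they are isomorphisms over $K$. Since $\partial^{k+1}$ kills this sheaf, (\ref{gam}) shows that the differentials $E_1^{0,s}\to E_1^{1,s}$ vanish. This is (a).

For $k>0$ we have $H^0(\Gamma,P_k)=H^0(\XX,\OO(-k))^\Gamma\otimes\KK=0$ by \ref{coho}. The Euler characteristic of $H^*(\Gamma,P_k)$ is $(1-g)(k+1)$, so (\ref{gam}) gives the first dimension in (c). The second follows by Serre duality, because $\OO_X(2)^\Gamma\cong\Omega^1_{X_\Gamma}$.\hfill$\Box$

\section{Complements}\label{compl}

(A) As stated in the introduction of \cite{GK}, the groups $H^0$ and $H^1$ not listed in \ref{coho} are non-zero. This is clear for $H^0(\XX,\OO(0))$. Let $k\ge0$. By (\ref{LL}) and equivariance, $L_v^\vee=(L_v^\vee\cap L_u^\vee)+(L_v^\vee\cap L_w^\vee)$ for distinct $u,w\in*(v)$. Working outwards from $e_0$, we can therefore extend any element of $L_{v_0}^\vee\cap L_{v_1}^\vee$ to a harmonic cochain. By \ref{harm}, $H^0(\XX,\OO(k+2))\ne0$.

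For $k>0$ consider the cochain $\xi$ with value $z^{\lfloor k/2\rfloor}$ on $e_0$ and $0$ elsewhere. It is not divisible by $\varpi$. Suppose $\xi\equiv\delta((p_v))$ modulo $\varpi$. If $k$ is even, then $z^{k/2}\in L_{v_0}\cap L_{v_1}$, so $p_v\in L_w+\varpi L_v$ for all neighbours $w$ of any $v$. If $k$ is odd, this holds for at least two neighbours, each of which contributes $(k+1)/2$ zeros. In both cases all $p_v$ are divisible by $\varpi$, as in the proof of \ref{coho}, a contradiction. Thus $H^1(\XX,\OO(-k))/\varpi\ne0$.

\medskip
(B) The map $\lambda\mapsto\sum_j(-1)^j\binom{k}{j}\lambda(z^j)z^{k-j}$ applies $\lambda$ to $(z-\zeta)^k$, regarded as a polynomial in $\zeta$. It is ${\rm SL}_2(K)$-equivariant, and expansion around a point of $v$ shows that it sends $L_v^\vee$ into $L_v$. Applied edge by edge it yields
$$\theta:Z^1_{har}(k+2)\longrightarrow{\rm coker}(\delta)=H^1(\XX,\OO(-k)).$$
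Then $\theta\circ\Res$ maps the second summand of $(*)$ to the first. This is how an integral monodromy operator on $H^1(\XX,\RR^\bullet)$ is obtained in \cite{GK}. Theorem 5.5 of that paper asserts in addition that a map of this kind is bijective for $k>0$. None of the results above depends on that assertion, and we do not prove it. In fact the map $\theta$ defined here is not surjective for odd $k$: by (\ref{LL}) we then have $L_v\cap L_w\subset\varpi(L_v+L_w)$, so $\theta$ vanishes modulo $\varpi$, whereas its target does not, by (A).

\end{document}
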